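\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\title{Optimal Bundling Equilibria in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}

In a bundling equilibrium of the Vickrey-Clarke auction, the buyers
choose to bid only on a family of bundles that is closed under
complements and disjoint unions. With $m$ goods and $M$ bundles,
Holzman, Kfir-Dahav, Monderer and Tennenholtz constructed equilibria
that lose a factor $O(m/\sqrt{\log M})$ of the optimal surplus, and
showed that a factor of order $m/\log M$ is unavoidable. This paper
closes the gap. For every $2\le M\le 2^m$, the least possible loss is
of order $m/\log M$. For $M\le m^4$ we also find the leading constant:
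as $M\to\infty$, the least loss is asymptotic to $m/\log_2M$ when
$M\le m$, and to $2m/\log_2(mM)$ when $m\le M\le m^4$. The lower bounds
hold for arbitrary families of bundles. Hence a seller who imposes a
family on the buyers gains at most a constant factor over the best
voluntary one, and asymptotically nothing when $M\le m^4$.

\section{Introduction}

A buyer who tells the truth in a Vickrey-Clarke (VC) auction of $m$
goods submits $2^m$ numbers. Holzman, Kfir-Dahav, Monderer and
Tennenholtz \cite{HKMT} showed that the auction has other ex post
equilibria, in which the buyers report values only for the bundles in a
family $\Sigma$. The families that support such a bundling equilibrium
are exactly the quasi fields, those closed under complements and
disjoint unions.\footnote{Holzman and Monderer \cite{HM} proved that,
with at least three potential buyers, no other profile is an ex post
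equilibrium in all VCG mechanisms and for all sets of participants.
D\"utting, Fischer and Parkes \cite{DFP} showed that the quasi fields
are also the families to which bids can be restricted without creating
new equilibria.} This raises the question of how much surplus an
equilibrium with at most $M$ bundles can guarantee.

The main result of \cite{HKMT} concerns the field generated by a
partition of the goods into $k$ parts, which has $M=2^k$ members. For
equal parts, the optimal surplus exceeds the equilibrium surplus by a
factor of at most $m/\sqrt{k}$, and projective planes show that this is
essentially tight for infinitely many partitions. For general quasi
fields, \cite{HKMT} gives a lower bound of order $m/\log M$, and one
example that slightly outperforms all fields.\footnote{Logarithms are
to base 2, except for $\ln$. Results of \cite{HKMT} are numbered as in
its arXiv version.}

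Later work settled the order of magnitude for a seller who may change
the mechanism. Qiu and Weinberg \cite{QW} obtained the ratio
$O(m/k)$ with $2^{O(k)}$ bundles, for $k=\Omega(\log m)$, by allowing
only bundles from the fields of $2^{O(k)}$ different
partitions.\footnote{This order is optimal for maximal-in-range
mechanisms \cite{QW}, and for deterministic, individually rational,
dominant-strategy mechanisms with non negative payments \cite{Qiu}.
Blumrosen and Nisan \cite{BN} had proved a lower bound of order
$m/\log m$ for polynomially many value queries.} Their result does not
give an equilibrium of the unrestricted auction, since a union of
fields need not be a quasi field. It is one if every part of each
partition meets every part of each other partition, but this requires
$k^2\le m$.

We show that bundling equilibria attain the ratio $O(m/\log M)$ for
{\em all} $M$ from $2$ to $2^m$. With $n$ buyers, the best ratio is of
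order $\min\{n,m/\log M\}$. For example, for any fixed
$0<\varepsilon<1$, a quasi field of at most $2^{\varepsilon m}$ bundles
secures a constant fraction of the optimal surplus, whereas every field
of that size loses a factor of order at least $\sqrt m$. The main tool
is a way of turning a weighted family of bundles into a small quasi
field, by attaching a few randomly chosen goods to each bundle.

We then turn to the leading constant, which to our knowledge was
unknown even when the seller may impose the family. We determine it for
$M\le m^4$, and find that the tradeoff changes its form at $M=m$. For
larger $M$ we determine the ratio only up to a constant factor.

Section 2 recalls the model. Section 3 contains the construction of
quasi fields from weighted families. In Section 4 we state and prove
the two main theorems, and compare the resulting equilibria with the
partition-based ones.

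\section{Auctions and bundling equilibrium}

We use the model of \cite{HKMT}.

$\bullet$ {\bf Goods}: $A$ is a set of $m$ goods. Its subsets are
called bundles.

$\bullet$ {\bf Buyers}: Each buyer $i=1,\ldots,n$ has a valuation
$v_i:2^A\to\mathbb R$, with $v_i(\emptyset)=0$ and $v_i(B)\le v_i(C)$
whenever $B\subseteq C$.

$\bullet$ {\bf Surplus}: For a family $\Sigma\subseteq 2^A$, always
assumed to contain $\emptyset$ and $A$, let $S_\Sigma(v)$ be the
maximum of $\sum_i v_i(D_i)$ over pairwise disjoint
$D_1,\ldots,D_n\in\Sigma$. We write $S_{max}$ for $S_{2^A}$.

$\bullet$ {\bf Inefficiency}: We put
$$r^n_\Sigma=\sup_{v\ne0}\frac{S_{max}(v)}{S_\Sigma(v)},\qquad
r_\Sigma=\sup_{n\ge1}r^n_\Sigma .$$

The family $\Sigma$ is a {\bf quasi field} if it is closed under
complements and under unions of disjoint members. Consider the strategy
that reports, for each bundle $B$, the value
$\max\{v_i(C):C\in\Sigma,\ C\subseteq B\}$. By Theorem 1 of
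\cite{HKMT}, this strategy is an individually rational ex post
equilibrium of every VC mechanism, with any number of buyers, if and
only if $\Sigma$ is a quasi field. The equilibrium guarantees the
surplus $S_\Sigma(v)$, and its {\bf communication complexity} is
$|\Sigma|$. We need no other facts about incentives.

We say that $\Sigma$ {\bf serves} a collection $(B_i)_{i\in I}$ of
pairwise disjoint bundles if there are pairwise disjoint $D_i\in\Sigma$
with $B_i\subseteq D_i$ for all $i\in I$. If $I$ is a set of buyers,
this implies
\begin{equation}\label{serve}
\sum_{i\in I}v_i(B_i)\le S_\Sigma(v).
\end{equation}
A single bundle is always served, by $A$. Therefore
$r^n_\Sigma\le\min\{n,m\}$. Adding buyers with the zero valuation shows
that $r^n_\Sigma$ is non decreasing in $n$.

\section{Quasi fields from weighted families}

Closing a family under complements and disjoint unions can enlarge it
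enormously. To prevent this, we add to each bundle a small tag, taken
from a reserve $R$ of goods. The tags are chosen so that a moderate
number of bundles can be tagged disjointly, while a considerably larger
combination of tagged bundles does not describe a set.\footnote{Two
standard devices of coding theory are used. Condition (\ref{kraft}) is
a form of Kraft's inequality, and Claim 1 is a union bound over sparse
vectors, as in the Gilbert-Varshamov argument. We have not tried to
optimize the constants.}

\begin{proposition}\label{tags}
Let $K$ be a positive integer, and let $R\subseteq A$ have $25000K$
goods. Let $\cG$ be a family of bundles with integer weights
$w(G)\ge\max\{1,|G\cap R|\}$, such that
\begin{equation}\label{kraft}
\sum_{G\in\cG}2^{-w(G)}\le K.
\end{equation}
Then there is a quasi field $\Sigma\subseteq2^A$ with
$|\Sigma|\le2^{7000K}$ that serves every collection of pairwise
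disjoint members of $\cG$ of total weight at most $K$.
\end{proposition}

\begin{proof}
Put $Q=500K$, so that $|R|=50Q$. A {\bf copy} of $G\in\cG$ is a triple
$g=(G,\ell,\nu)$, where $\ell$ and $\nu$ are integers with
$w(G)\le\ell\le2K$ and $1\le\nu\le2^{\ell+4}$. We call $\ell=\ell(g)$
its {\bf level}. For each copy $g$ choose a {\bf tag} $Z_g\subseteq R$
by including each good of $R$ with probability
$p_g=\ell(g)/Q\le1/2$. All these choices are independent.

We regard indicator vectors as elements of $\mathbb F_3^A$, where
$\mathbb F_3$ is the field with three elements. For a copy $g$ of $G$
let $y_g=\one_G+\one_{Z_g}$. For a vector $x=(x_g)$ over $\mathbb F_3$,
indexed by the copies, let
$$y(x)=\sum_g x_gy_g,\qquad \|x\|=\sum_{g:\,x_g\ne0}\ell(g).$$
Then $\|-x\|=\|x\|$ and $\|x+x'\|\le\|x\|+\|x'\|$. Define
$$\Sigma=\{D\subseteq A:\ \one_D=c\one_A+y(x)
\mbox{ for some $c\in\mathbb F_3$ and $x$ with $\|x\|\le4Q$}\}.$$

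We first bound $|\Sigma|$. By (\ref{kraft}), and since $w(G)\ge1$,
$$\sum_g8^{-\ell(g)}\le\sum_{G\in\cG}\ \sum_{\ell\ge w(G)}16\cdot4^{-\ell}
=\frac{64}{3}\sum_{G\in\cG}4^{-w(G)}\le11K.$$
Hence, for every $L\ge0$,
\begin{equation}\label{count}
|\{x:\|x\|\le L\}|\le8^L\sum_x8^{-\|x\|}
=8^L\prod_g\bigl(1+2\cdot8^{-\ell(g)}\bigr)\le8^Le^{22K}.
\end{equation}
In particular, $|\Sigma|\le3\cdot8^{2000K}e^{22K}\le2^{7000K}$ for
every choice of the tags. The other assertions will follow from two
claims.

\medskip\noindent{\bf Claim 1:} With probability greater than $1/2$,
there is no pair $c,x$ with $4Q<\|x\|\le8Q$ for which all coordinates
of $c\one_A+y(x)$ lie in $\{0,1\}$.

\medskip\noindent{\bf Claim 2:} With probability greater than $1/2$,
the following holds for every collection $G_1,\ldots,G_s$ of distinct,
pairwise disjoint members of $\cG$ of total weight at most $K$. One can
choose a copy of each $G_j$ so that the $s$ tags are pairwise disjoint
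and avoid $G_1\cup\cdots\cup G_s$.

\medskip
Fix tags for which both conclusions hold. Clearly $\emptyset\in\Sigma$.
If $D\in\Sigma$ is represented by $(c,x)$, then $A\setminus D$ is
represented by $(1-c,-x)$. If disjoint sets $D,D'\in\Sigma$ are
represented by $(c,x)$ and $(c',x')$, then
$$\one_{D\cup D'}=(c+c')\one_A+y(x+x'),\qquad\|x+x'\|\le8Q.$$
Claim 1 forces $\|x+x'\|\le4Q$, so $D\cup D'\in\Sigma$. Thus $\Sigma$
is a quasi field. Finally, let $g_1,\ldots,g_s$ be the copies given by
Claim 2. The sets $G_j\cup Z_{g_j}$ are pairwise disjoint. They belong
to $\Sigma$, because their indicators are the vectors $y_{g_j}$, and
$\ell(g_j)\le4Q$. So $\Sigma$ serves $G_1,\ldots,G_s$.

\medskip\noindent{\bf Proof of Claim 1:}

Fix $c$ and $x$ with $\|x\|>4Q$. For $a\in R$, let $Y_a$ be the
coordinate of $c\one_A+y(x)$ at $a$. Up to an additive constant,
$Y_a=\sum_gx_g\xi_g$, where the $\xi_g$ are independent $0$--$1$
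variables with means $p_g$. Let $\omega$ be a primitive complex cube
root of unity. If $x_g\ne0$, then
$$|E\,\omega^{x_g\xi_g}|^2=1-3p_g(1-p_g)\le e^{-3p_g/2}.$$
Therefore $|E\,\omega^{Y_a}|\le e^{-3\|x\|/(4Q)}\le e^{-3}$, and
$$\Pr(Y_a=2)=\frac13\sum_{j=0}^2\omega^{-2j}E\,\omega^{jY_a}
\ge\frac{1-2e^{-3}}3>0.3.$$
The variables $Y_a$, $a\in R$, are independent. So they all lie in
$\{0,1\}$ with probability at most $0.7^{50Q}\le e^{-17.8Q}$. By
(\ref{count}), the number of pairs $c,x$ with $\|x\|\le8Q$ is at most
$3\cdot8^{8Q}e^{22K}\le3e^{16.7Q}$. The conclusion thus fails with
probability at most $3e^{-Q}<1/2$.

\medskip\noindent{\bf Proof of Claim 2:}

Fix $G_1,\ldots,G_s$, and note that $s\le K$. We treat these bundles in
order, keeping a set $U\subseteq R$ of occupied goods. Initially
$U=R\cap\bigcup_jG_j$, so $|U|\le K$. For $G_j$ we make trials at the
levels $\ell=w(G_j),w(G_j)+1,\ldots$, until one succeeds. A trial
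inspects the tags of the $2^{\ell+4}$ copies of $G_j$ of level $\ell$.
It succeeds if one of them avoids $U$ and has at most $100\ell$ goods.
We then choose the first such copy, add its tag to $U$, and pass to the
next bundle. The procedure is aborted as soon as $K$ trials in total
have failed.

At any trial, the current level and the levels of the copies already
chosen add up to less than $2K$. Hence copies of the current level
exist, and $|U|\le K+200K\le Q/2$. The inspected tags are independent
of the earlier trials. Since $1-p\ge4^{-p}$ for $0\le p\le1/2$, each of
them avoids $U$ with probability
$$(1-\ell/Q)^{|U|}\ge4^{-\ell|U|/Q}\ge2^{-\ell}.$$
Given that it does, its expected size is at most $50\ell$, so its size
is at most $100\ell$ with probability at least $1/2$. Consequently,
whatever the history, a trial fails with probability at most
$(1-2^{-\ell-1})^{2^{\ell+4}}\le e^{-8}$.

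If the procedure is aborted, then $K$ of its first $2K$ trials have
failed. This has probability at most $4^Ke^{-8K}$. The number of
subfamilies of $\cG$ of total weight at most $K$ is at most
$2^K\prod_G(1+2^{-w(G)})\le(2e)^K$. So the procedure is aborted for
some collection with probability at most $(8e^{-7})^K<1/2$.
\end{proof}

\section{Surplus and the number of bundles}

For $2\le M\le2^m$, let $\rho(m,M)$ be the minimum of $r_\Sigma$ over
the quasi fields $\Sigma\subseteq2^A$ with $|\Sigma|\le M$.

\subsection{The optimal tradeoff in bundling equilibria}

The first theorem gives the order of magnitude for all values of the
parameters.

\begin{theorem}\label{order}
There is an absolute constant $C$ with the following property. For all
$m\ge1$ and $2\le M\le2^m$ there is a quasi field $\Sigma$ with
$|\Sigma|\le M$ and
$$r^n_\Sigma\le\min\Bigl\{n,\ \frac{Cm}{\log M}\Bigr\}
\quad\mbox{for every $n$.}$$
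Conversely, every family $\Sigma$ with $|\Sigma|\le M$, whether or not
it is a quasi field, satisfies
$r^n_\Sigma\ge\frac1{12}\min\{n,m/\log M\}$. In particular,
$$\rho(m,M)=\Theta(m/\log M).$$
\end{theorem}

The proof gives $C=10^8$. For the second theorem, put
$$\kappa=\kappa(m,M)=\min\bigl\{\log M,\ \tfrac12\log(mM)\bigr\}.$$
The first term is the smaller one when $M<m$, and the second when
$M>m$.

\begin{theorem}\label{sharp}
Let $m$ and $M$ tend to infinity, with $\log M=o(m)$. Then every family
$\Sigma$ with $|\Sigma|\le M$ satisfies $r_\Sigma\ge(1-o(1))m/\kappa$.
If moreover $M\le m^4$, then
$$\rho(m,M)=(1+o(1))\,\frac m\kappa .$$
\end{theorem}

Remark 2 of \cite{HKMT} states that a quasi field with
$r_\Sigma\le m/k$, for a positive integer $k$, has at least $2^k$
members. By Theorem \ref{order}, the exponent in this bound is always
correct up to a constant factor. Within the range of
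Theorem \ref{sharp}, it is asymptotically exact if and only if
$M\le m^{1+o(1)}$.

\subsection{Proofs of the lower bounds}

Both bounds come from buyers who each want one randomly chosen
bundle.\footnote{Random partitions of the goods are a standard source
of lower bounds for value queries, and the order $m/\log M$ is not new
(see \cite{HKMT,BN}). The second inequality of Proposition \ref{lower}
accounts for the change at $M=m$.}

\begin{proposition}\label{lower}
Let $|\Sigma|\le M$, and let $n,t$ be positive integers with $nt\le m$.
Then $r^n_\Sigma\ge n(1-M2^{-t})$. If $t\le m/4$, then also
$r^n_\Sigma\ge n(1-nM4^{-t})$.
\end{proposition}

\begin{proof}
Suppose that $1\le s\le n$, and that there are $s$ pairwise disjoint
non empty bundles, no two of which are served together. For each of
them take a buyer whose value is 1 for its supersets and 0 otherwise.
Then $S_{max}=s$ and $S_\Sigma=1$, so $r^n_\Sigma\ge s$.

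Choose pairwise disjoint bundles $B_1,\ldots,B_n$ of $t$ goods each,
uniformly at random. If $|D|\le m/2$, then
$\Pr(B_i\subseteq D)\le2^{-t}$. Delete every $B_i$ that lies in a
member of $\Sigma$ of size at most $m/2$. On average, at most
$nM2^{-t}$ bundles are deleted. Of two disjoint sets, one has size at
most $m/2$, so no two remaining bundles are served together. This
proves the first inequality.

Now let $t\le m/4$. If $B_i$ and $B_j$ are served together, then some
$D\in\Sigma$ contains $B_i$ and avoids $B_j$. For a fixed $D$ of size
$d$ this requires $t\le d\le m-t$, and then has probability
$$\prod_{l=0}^{t-1}\frac{(d-l)(m-d-l)}{(m-2l)(m-2l-1)}
\le4^{-t}\prod_{l=0}^{t-1}\frac{m-2l}{m-2l-1}
\le\frac{4^{-t}m}{m-2t+1}\le2\cdot4^{-t}.$$
So the expected number of served pairs is at most $n^2M4^{-t}$.
Deleting one bundle from each of them proves the second inequality.
\end{proof}

For Theorem \ref{order}, take $t=\lceil\log M\rceil+1\le3\log M$. If
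$t>m$, the asserted bound is less than 1. Otherwise, apply the first
inequality with $n'=\min\{n,\lfloor m/t\rfloor\}$ buyers. Since
$\lfloor m/t\rfloor\ge m/(2t)$, we get
$r^n_\Sigma\ge n'/2\ge\frac1{12}\min\{n,m/\log M\}$.

For Theorem \ref{sharp}, take $n=\lfloor m/t\rfloor$. With
$t=\lceil\log M+\log\log M\rceil$ we have $M2^{-t}=o(1)$. With
$t=\lceil\frac12\log(mM)\rceil$ we have $nM4^{-t}\le1/t=o(1)$. In both
cases $t=o(m)$, so Proposition \ref{lower} gives
$r_\Sigma\ge(1-o(1))m/t$. The smaller of the two values of $t$ is
$(1+o(1))\kappa$.

\subsection{Proof of the upper bound in Theorem \ref{order}}

We apply Proposition \ref{tags} to the intervals of a binary
subdivision of the goods. When few buyers are selected at random, short
intervals are rarely needed to separate them, so these intervals can be
given large weights.

Since $r^n_\Sigma\le n$ always holds, we only have to bound $r_\Sigma$.
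Let $h$ be the least integer with $2^h\ge2^{23}m/\log M$. Then $h\ge23$
and $2^h<2^{24}m/\log M$. It suffices to find a quasi field with
$|\Sigma|\le M$ and $r_\Sigma\le5\cdot2^h$. If $2^h>m$, take
$\Sigma=\{\emptyset,A\}$. Assume therefore that $2^h\le m$, and put
$$b=\lceil m/2^h\rceil\le2m/2^h,\qquad K=64b.$$

\noindent{\bf The quasi field.}
As $25000K=1.6\cdot10^6\,b<m$, we can fix a set $R$ of $25000K$ goods.
Identify $X=A\setminus R$ with $\{0,1,\ldots,|X|-1\}$. For
$0\le j\le h$, a {\bf block} of depth $j$ is a non empty set of the
form $X\cap[u2^{h-j},(u+1)2^{h-j})$, where $u$ is an integer. There are
at most $b2^j$ blocks of depth $j$, and any two blocks are nested or
disjoint.

Let $\cG$ consist of the blocks and the singletons of $R$. A block of
depth $j$ has weight $2j+1$; if it occurs at several depths, we use the
least. A singleton of $R$ has weight 16. Then
$$\sum_{G\in\cG}2^{-w(G)}\le\sum_{j\ge0}b2^{-j-1}+\frac{25000K}{2^{16}}\le K.$$
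Let $\Sigma$ be the quasi field given by Proposition \ref{tags}. It
satisfies
$$\log|\Sigma|\le7000K\le2^{20}m/2^h\le\log M.$$

\noindent{\bf The surplus.}
Fix a profile $v$, and let $(B_i)$ be the non empty bundles of an
optimal allocation. Call $B_i$ large if $|B_i|>b$, and small otherwise.
There are at most $2^h$ large bundles, so by (\ref{serve}),
\begin{equation}\label{large}
\sum_{B_i\ \mathrm{large}}v_i(B_i)\le2^hS_\Sigma(v).
\end{equation}

Select each small bundle independently with probability $p=2^{-h-1}$.
Call a block {\bf contested} if it meets at least two selected bundles.
To every good $a$ in a selected bundle we assign a {\bf piece} in
$\cG$. If $a\in R$, its piece is $\{a\}$. If $a\in X$, its piece is the
largest uncontested block containing $a$; such a block exists because
blocks of depth $h$ are singletons. Distinct pieces are disjoint, and
each piece meets exactly one selected bundle.

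Let $W$ be the total weight of the distinct pieces. If $W\le K$, then
$\Sigma$ serves the pieces. Being closed under disjoint unions, it then
serves the selected bundles too.

Fix a small bundle $B_i$, and condition on its being selected. A
contested block of depth $j$ contains a pair of goods from different
selected bundles. At most $b2^{2h-j-1}$ pairs of goods lie in a common
block of depth $j$, and at most $b2^{h-j}$ of these meet $B_i$. A pair
comes from two different selected bundles with probability at most $p$
if it meets $B_i$, and at most $p^2$ otherwise. So the expected number
of contested blocks of depth $j$ is at most
$$b2^{2h-j-1}p^2+b2^{h-j}p=\tfrac58\,b2^{-j}.$$

The pieces of depth 0 have total weight at most $b$. Every other piece
in $X$ is one of the two blocks of depth $j+1$ inside a contested block
of some depth $j$, and has weight $2j+3$. The expected number of pieces
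in $R$ is at most $b+p|R|\le1.1b$. As $\sum_{j\ge0}(2j+3)2^{-j}=10$, we
obtain
$$E(W\mid B_i\mbox{ is selected})\le
b+2\cdot\tfrac58\cdot10\,b+16\cdot1.1\,b<32b=K/2.$$
By Markov's inequality, the event that $B_i$ is selected and $W\le K$
has probability at least $p/2$. Applying (\ref{serve}) whenever
$W\le K$, and taking expectations, gives
$$\frac p2\sum_{B_i\ \mathrm{small}}v_i(B_i)\le S_\Sigma(v).$$
Together with (\ref{large}), this yields
$S_{max}(v)\le(2^h+2^{h+2})S_\Sigma(v)$. \qed

\subsection{Proof of the upper bound in Theorem \ref{sharp}}

Here we use many random partitions, an idea due to Qiu and Weinberg
\cite{QW}. Their partitions separate every small set of goods. To reach
the optimal constant we ask for less: among many bundles of the same
size, {\em some} group of the required cardinality should be served.

\begin{proposition}\label{many}
There are constants $c$ and $k_0$ such that, for all integers
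$k\ge k_0$ and $m\ge2^{2k/5}$, there is a quasi field $\Sigma$ with
$$r_\Sigma\le\Bigl(1+\frac4k\Bigr)\frac mk,\qquad
|\Sigma|\le k^c\max\{2^k,\ 4^k/m\}.$$
\end{proposition}

\begin{proof}
Throughout, $k$ is large and the implied constants are absolute. Let
$z=\min\{m,2^k\}$, so that $2^{2k/5}\le z\le2^k$, and let
$u=\lfloor z/k^4\rfloor$. Split $A$ into $z$ non empty {\bf cells} of
at most $2m/z$ goods each.

For $t=1,\ldots,k-1$ put $q=q_t=\lceil k/t\rceil$ and
$\mu=\mu_t=uq^{-t}$. Note that $2\le q\le k$, $t(q-1)\le k-1$, and
$k\le tq<2k$. Define
$$L_t=\begin{cases}
6k^2q^t&\mbox{if }\mu\ge2\ln k,\\
\lceil3k^2u(k/\mu)^q\rceil&\mbox{if }\mu<2\ln k.
\end{cases}$$
Draw $L_t$ partitions of type $t$. In each of them, every cell is put
into one of $q$ classes uniformly at random, and all choices are
independent. Let $\Sigma$ consist of the sets that are unions of
classes of a single partition, of any type.

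\medskip\noindent{\bf The size of $\Sigma$.}
We have $|\Sigma|\le\sum_tL_t2^{q_t}$, so it is enough to show that
$L_t2^q\le k^{O(1)}4^k/z$ for each $t$.

Suppose that $\mu\ge2\ln k$. Since $\log q\le q-1$,
$$t\log q+q\le\log q+(t-1)(q-1)+q=\log q+t(q-1)+1\le\log k+k.$$
Hence $L_t2^q\le6k^32^k\le6k^34^k/z$.

Suppose that $\mu<2\ln k$. Then $q^t\ge2^{2k/5}/k^{O(1)}$, and so
$$\frac{\log q}{q-1}\ge\frac25-O\Bigl(\frac{\log k}k\Bigr).$$
The left side decreases with $q$ and is less than $0.397$ at $q=9$.
Thus $q\le8$. For $q=2,\ldots,8$ one checks directly that
$\frac{q\log q}{q-1}\le2+\frac25(q-2)$. Using $t<k/(q-1)$ and
$\frac25k\le\log z$, we get
\begin{align*}
\log(L_t2^q)&\le tq\log q-(q-1)\log z+O(\log k)\\
&\le2k+(q-2)\log z-(q-1)\log z+O(\log k)\\
&=2k-\log z+O(\log k).
\end{align*}

We next show that the following two properties hold with probability
tending to 1 as $k\to\infty$.

\medskip\noindent{\bf (a)} Any two classes of different partitions
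intersect.\footnote{Such partitions are called qualitatively
independent. The union of their fields is an instance of the familiar
horizontal sum of Boolean algebras.}

\medskip\noindent{\bf (b)} For every $t$, and every list of $q_tu$
pairwise disjoint non empty sets of at most $t$ cells each, there is a
partition of type $t$ in which every class contains a set from the
list.

\medskip
There are $2^{O(k)}$ pairs of classes of different partitions, and each
pair is disjoint with probability at most $e^{-z/k^2}$. This proves the
assertion about (a).

For (b), fix $t$ and a list, and divide the list into $q$ batches of
$u$ sets. In one random partition, class $j$ contains a set of batch
$j$ with probability at least $1-(1-q^{-t})^u\ge1-e^{-\mu}$. These $q$
events are independent, since the sets are disjoint. If
$\mu\ge2\ln k$, at least one of them fails with probability at most
$qe^{-\mu}\le e^{-\mu/2}$. If $\mu<2\ln k$, they all occur with
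probability at least $(\mu/(1+\mu))^q\ge(\mu/k)^q$. In both cases, by
the choice of $L_t$, no partition of type $t$ suits the list with
probability at most $e^{-3k^2u}$. The number of lists is at most
$z^{tqu}\le e^{2k^2u}$. So (b) fails with probability at most
$ke^{-k^2u}$.

Fix partitions satisfying (a) and (b). The family $\Sigma$ is closed
under complements. By (a), two disjoint non empty members of $\Sigma$
come from the same partition, so their union is in $\Sigma$. Thus
$\Sigma$ is a quasi field.

\medskip\noindent{\bf The surplus.}
We divide the non empty bundles of an optimal allocation into groups,
each served by $\Sigma$. A bundle with at least $k$ goods forms a group
by itself.

Consider the bundles with exactly $t$ goods, where $t<k$. Each meets at
most $t$ cells, and so shares a cell with at most $2tm/z$ bundles,
itself included. As long as at least $qu\cdot2tm/z$ of them remain, we
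can greedily pick $qu$ that meet pairwise disjoint sets of cells. By
(b), some $q$ of these are served together. We remove them as a group,
which contains $tq\ge k$ goods. When this process stops, fewer than
$2tqum/z\le4m/k^3$ bundles of size $t$ are left over. Each of them
forms a group by itself.

There are at most $m/k$ groups with at least $k$ goods, and at most
$4m/k^2$ others. The bound on $r_\Sigma$ follows from (\ref{serve}).
\end{proof}

To complete the proof of Theorem \ref{sharp}, let $M\le m^4$ and take
$k=\lfloor\kappa-c\log\kappa\rfloor$, where we may assume $c\ge0$.
Since $\kappa\ge\frac12\log M\to\infty$, we have $k=(1-o(1))\kappa$.
Since $k\le\kappa\le\frac52\log m$, Proposition \ref{many} applies. It
gives a quasi field with $r_\Sigma\le(1+o(1))m/\kappa$ and
$|\Sigma|\le\max\{2^\kappa,4^\kappa/m\}\le M$. \qed

\subsection{More on partition-based equilibria}

For a partition $\pi=\{A_1,\ldots,A_k\}$ of $A$, let $r_\pi$ be the
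inefficiency of the field it generates. Theorem 3 of \cite{HKMT}
implies $r_\pi\le\sqrt k\max_l|A_l|$, and Example 3 there shows that
unequal parts can be better than equal ones. To compare
Theorem \ref{order} with {\em all} fields, we estimate $r_\pi$ for an
arbitrary partition.

\begin{proposition}\label{partition}
Let $\sigma=\sum_l|A_l|(|A_l|-1)$. Then
$\frac18\sqrt\sigma\le r_\pi\le\sqrt\sigma+1$.
\end{proposition}

\begin{proof}
By Theorem 2 of \cite{HKMT}, $r_\pi$ is the largest $s$ for which there
are non empty, pairwise intersecting sets
$H_1,\ldots,H_s\subseteq\{1,\ldots,k\}$, repetitions allowed, such that
each $l$ lies in at most $|A_l|$ of them. Counting ordered pairs of
sets through their common elements gives $s(s-1)\le\sigma$, and hence
the upper bound.

For the lower bound we may assume that $\sigma>0$, and we ignore the
parts of size 1. Let $b_l$ be the largest power of 2 with
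$2b_l\le|A_l|$, and let $s$ be the largest power of 2 with
$s^2\le\sum_lb_l^2$. Then $b_l>|A_l|/4$, so $s\ge\sqrt\sigma/8$. If
some $b_l\ge s$, take $H_i=\{l\}$ for all $i$.

Otherwise, place disjoint squares $I_l\times J_l$ of side $b_l$ in
$\{1,\ldots,s\}^2$, in decreasing order of size, each aligned with the
grid of mesh $b_l$. At each step the uncovered region is a union of
grid squares of the current size, so we can continue until it is empty.
It does become empty, because $\sum_lb_l^2\ge s^2$. Put $l$ in $H_i$ if
square $l$ was placed and $i\in I_l\cup J_l$. Each $l$ lies in at most
$2b_l\le|A_l|$ sets, and the square covering $(i,j)$ supplies an
element of $H_i\cap H_j$.
\end{proof}

By the Cauchy-Schwarz inequality, $\sigma\ge m(m-k)/k$. Hence, for
$2\le M\le2^{m/2}$, every field with at most $M$ members has
$r_\pi\ge m/(12\sqrt{\log M})$, and nearly equal parts attain this
order. Throughout this range, the best bundling equilibrium is
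therefore better than the best partition-based one by a factor of order
$\sqrt{\log M}$.

Two questions remain. We do not know whether
$\rho(m,M)=(1+o(1))m/\kappa$ continues to hold for all $M>m^4$ with
$\log M=o(m)$. Also, both of our constructions are probabilistic, and
we have no explicit quasi field attaining the bound of
Theorem \ref{order} in the whole range.

\end{document}
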